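\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eop}{\begin{flushright}$\Box$\end{flushright}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}

\begin{document}
\title{Harmonic functions, central quadrics, and Liouville's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dunajski's formula for harmonic functions constant on central quadrics is
deduced from Liouville's theorem on a single level quadric, without solving
an ODE for the quadrics. The formula is shown to be complete under a
genericity condition, and incomplete without one. For smooth quadrics in
dimension $n\geq 3$ the missing solutions are constant on the members of a
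pencil.
\end{abstract}

\section{Introduction}
Let $V(x_1,\dots,x_n)$ be a holomorphic solution to the Laplace equation
$\Delta V=0$ on a domain in $\C^n\setminus\{0\}$, and write
$x\cdot y=\sum x_iy_i$. We say that $V$ is constant on central quadrics if
\begin{equation}\label{ansatz}
Q(x,V(x))=C,\qquad\mbox{where}\qquad Q(x,t)=x\cdot M(t)x,
\end{equation}
$C$ is a constant, and $M(t)$ is an invertible symmetric matrix depending
holomorphically on $t$.

The confocal solutions in three dimensions go back to Lam\'e \cite{L37}.
The ansatz (\ref{ansatz}) was used for non-linear equations by Tod
\cite{T95} and by Dunajski and Tod \cite{DT02}. Dunajski
\cite[Theorem 2.1]{D03} then stated that, for any $n$ and $C$, its harmonic
solutions are
\begin{equation}\label{diag}
V=\int\frac{\d H}{\sqrt{(H-\beta_1)\cdots(H-\beta_n)}},\qquad
\sum_{i=1}^n\frac{x_i^2}{H-\beta_i}=C,
\end{equation}
with constant $\beta_i$. His proof introduces an auxiliary function $g(t)$
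and derives the system
\begin{equation}\label{riccati}
g\dot M=M^2,\qquad \dot g=\tfrac12\tr M .
\end{equation}
It then linearises this system, finds a first integral, diagonalises, and
performs a quadrature. The later treatments known to us
\cite{FHZ12,P23} rest on the same reduction.

We shall avoid (\ref{riccati}) altogether. One identity verifies
(\ref{diag}). The same identity shows that a certain function on a level
quadric has no poles, and so is constant. This fixes the Cauchy data of
$V$ on that quadric, and they are the data of (\ref{diag}). The identity
comes from the implicit differentiation used in \cite{DT02,D03}, and its
expanded form is written out in \cite[Section 2]{P23}. The verification of
(\ref{diag}) is classical. We have not seen the rest of the argument
elsewhere.

Read as a complete classification, the statement in \cite{D03} is false, and
it needs two amendments. First, some genericity must be assumed: the
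harmonic function $x_1^2+x_2^2-2x_3^2$ is constant on hyperboloids which are
not confocal. It is lost in the passage to (\ref{riccati}), where a constant
of integration that may depend on $x$ is omitted. (In \cite{P23} the absence
of this dependence is imposed as a requirement.) Second, a complex symmetric
matrix need not be diagonalisable, so the $\beta_i$ must be replaced by a
matrix.

In Section 2 we shall prove the amended statement for all $n$ and $C$
(Theorem \ref{main}). The proof also covers every solution obtainable from
(\ref{riccati}), generic or not. In Section 3 we shall drop the genericity
when $n\geq3$ and $C\neq0$, and find the form of the extra solutions
(Proposition \ref{pencil}). We do not list the non-generic solutions in the
remaining cases. The examples in Section 4 show that both amendments are
necessary.

\section{Quadric ansatz and Cauchy data}
A dot denotes $\p/\p t$ at fixed $x$. To a level quadric
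$\Sigma=\{x:Q(x,t)=C\}$ we attach a smooth projective quadric $X$. It is
the closure of $\Sigma$ in $\CP^n$ if $C\neq0$, and the image of the cone
$\Sigma$ in $\CP^{n-1}$ if $C=0$.

We call $V$ \emph{generic} if it has a level quadric, other than the null
cone $x\cdot x=0$, for which the subset $\dot Q=\ddot Q=0$ of $X$ is empty
or has codimension at least two. For $C\neq0$ this just says that the
quadratic forms $\dot Q$ and $\ddot Q$ are coprime for one value of $t$. If
$X$ is finite ($n=1$, or $n=2$ and $C=0$) every $V$ counts as generic.

\begin{theo}\label{main}
Let $B$ be a constant symmetric matrix, and let $H(x)$ be a holomorphic
solution of
\begin{equation}\label{confocal}
x\cdot(H-B)^{-1}x=C .
\end{equation}
Then for any constants $a\neq0$ and $b$ the function
\begin{equation}\label{sol}
V=a\int\frac{\d H}{\sqrt{\det(H-B)}}+b
\end{equation}
is harmonic. Conversely, every generic harmonic function constant on central
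quadrics is locally of this form.
\end{theo}
{\bf Proof.}
\emph{Step 1: the identity.} Let $V$ be any function satisfying
(\ref{ansatz}), and put $P=Mx\cdot Mx$. Taking the gradient and the Laplacian
of (\ref{ansatz}) gives, at $t=V(x)$,
\begin{equation}\label{grad}
2Mx+\dot Q\,\nabla V=0,\qquad
2\tr M+4\dot Mx\cdot\nabla V+\ddot Q\,\nabla V\cdot\nabla V
+\dot Q\,\Delta V=0 .
\end{equation}
Since $Mx\neq0$, neither $\dot Q$ nor $\nabla V$ vanishes, and each level set
of $V$ is open in its quadric. Eliminating $\nabla V$ and using
$\dot P=2\dot Mx\cdot Mx$ we find
\begin{equation}\label{key}
\dot Q\,\Delta V=4\frac{\p}{\p t}\Big(\frac{P}{\dot Q}\Big)-2\tr M .
\end{equation}

\emph{Step 2: the formula gives solutions.} Put $p(H)=\det(H-B)$. The
function $W=\int\d H/\sqrt p$ satisfies (\ref{ansatz}) with $M=(H-B)^{-1}$
and $\dot H=\sqrt p$. Thus $\dot M=-\sqrt p\,M^2$, and
\begin{equation}\label{ratio}
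\frac{P}{\dot Q}=-\frac1{\sqrt p},\qquad
\frac{\p}{\p t}\Big(\frac{P}{\dot Q}\Big)=\frac{p'(H)}{2p(H)}=\frac12\tr M .
\end{equation}
So $\Delta W=0$ by (\ref{key}).

This also settles the converse when $X$ is finite. In that case $V$ depends
on one variable, which is $x_1$ if $n=1$ and the polar angle if $n=2$, $C=0$.
The Laplace equation is then $V''=0$, so $V=aW+b$. From now on $X$ has
positive dimension, and so is connected.

\emph{Step 3: Liouville's theorem.} Let $V$ be harmonic and generic, and let
$\Sigma$, with $t=t_0$, be a level quadric as in the definition. By
(\ref{key}) the relation
\begin{equation}\label{syz}
P\,\ddot Q=R\,\dot Q,\qquad\mbox{where}\qquad
R=\dot P-\tfrac12(\tr M)\,\dot Q,
\end{equation}
holds on an open subset of $X$, and hence on all of $X$. Its four factors are
quadratic forms. Therefore $P/\dot Q$ and $R/\ddot Q$ patch together to a
holomorphic function on the complement of $\dot Q=\ddot Q=0$ in $X$.
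Holomorphic functions on a complex manifold extend across analytic sets of
codimension at least two \cite[Chapter 7]{GR84}. As $X$ is compact and
connected, the extension is a constant $g$:
\begin{equation}\label{const}
P=g\,\dot Q\qquad\mbox{on }\Sigma .
\end{equation}

\emph{Step 4: Cauchy data.} In this step $M$, $P$ and $Q$ are taken at
$t=t_0$. If $g=0$ then the irreducible polynomial $Q-C$ divides $P$. This
forces $C=0$ and $M$ to be scalar, so that $\Sigma$ is the null cone. Hence
$g\neq0$, and $P\neq0$ at any point $y$ with $V(y)=t_0$.

Set $B=-M^{-1}$. On $\Sigma$ equation (\ref{confocal}) has the root $H=0$,
where the $H$-derivative of its left side is $-P$. So near $y$ it defines a
function $H(x)$ vanishing on $\Sigma$. Let $W=\int_0^H\d H/\sqrt p$. By
(\ref{grad}), (\ref{const}) and (\ref{ratio}),
\[
\nabla V=-2g\,\frac{Mx}{P},\qquad
\nabla W=\frac{2}{\sqrt{p(0)}}\,\frac{Mx}{P}\qquad\mbox{on }\Sigma .
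\]
With $a=-g\sqrt{p(0)}$, the harmonic function $u=V-aW-t_0$ therefore vanishes
on $\Sigma$ together with its gradient. The normal $Mx$ is not null, so $u=0$
by uniqueness for the Cauchy problem. (Otherwise $u=(Q-C)^kf$ with $k\geq2$
and $f|_\Sigma\not\equiv0$, and $\Delta u$ has the non-zero leading term
$4k(k-1)Pf\,(Q-C)^{k-2}$.)
\eop

\noindent{\bf Remarks}
\begin{enumerate}
\item If $B$ is diagonalisable then its eigenspaces are mutually orthogonal,
so it has an orthonormal eigenbasis. In that basis (\ref{confocal}) and
(\ref{sol}) become (\ref{diag}), up to the affine change of $V$. This is
always the case when $M(t_0)$ is real. A shift of $H$ gives the normalisation
$\sum\beta_i=1$ of \cite{D03}. For $n\neq2$ the rescaling
$(H,B,C)\to(\lambda H,\lambda B,C/\lambda)$ absorbs $a$.

\item Step 4 uses only (\ref{const}) on one quadric other than the null cone.
By (\ref{ratio}) this condition is necessary as well as sufficient for
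(\ref{sol}). The first equation in (\ref{riccati}) asserts it on every level
quadric. Thus no solution reached by the argument of \cite{D03} is left out.

\item The solutions (\ref{diag}) are generic as soon as the $\beta_i$ take two
different values ($C\neq0$) or three different values ($C=0$). Indeed, the
equation of $X$ and the equations $\dot Q=\ddot Q=0$ are linear in the squares
of the homogeneous coordinates, and a Vandermonde determinant shows that they
are then independent. The more symmetric cases, such as concentric spheres,
fall under Remark 2.

\item On a real ellipsoid (\ref{const}) says that $|\nabla V|$ is proportional
to $|Mx|^{-1}$. This is the classical equilibrium charge density, whose
exterior potential is constant on confocal ellipsoids (see \cite{KL14} for a
survey). Step 4 is a local form of that fact.
\end{enumerate}

\section{Pencils of quadrics and the non-generic solutions}
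For $n\geq3$ and $C\neq0$, unique factorisation can take the place of Step 3,
and no genericity is needed.

\begin{prop}\label{pencil}
Let $n\geq3$ and $C\neq0$, and let $V$ be a harmonic function satisfying
{\em(\ref{ansatz})}. Then locally either $V$ is given by {\em(\ref{sol})}, or
its level quadrics belong to a pencil and, up to an affine change,
\[
V=q_1/q_2\qquad\mbox{or}\qquad V=\log(q_1/q_2),
\]
where $q_i=x\cdot A_ix+c_i$ with constant $A_i$ and $c_i$.
\end{prop}
{\bf Proof.}
For each $t$, relation (\ref{syz}) holds on an open piece of the level
quadric. It is homogeneous in $x$, and the lines through the origin which meet
this piece fill an open set, because $x\cdot\nabla Q=2C\neq0$. So (\ref{syz})
is an identity in $x$. The form $P$ has rank $n\geq3$, so it is irreducible
and divides $\dot Q$ or $R$. If it divides $\dot Q$ for one value of $t$, then
(\ref{const}) holds and Step 4 gives (\ref{sol}).

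Otherwise $P$ divides $R$ for all $t$, and cancelling $P$ in (\ref{syz}) shows
that $\ddot M$ is proportional to $\dot M$. Hence $M=M_0+s(t)A$, where
$M_0=M(t_0)$ and $A=\dot M(t_0)$. This is a pencil, and (\ref{ansatz}) gives
\[
s=\frac{C-x\cdot M_0x}{x\cdot Ax}.
\]
Now $\dot Q=\dot s\;x\cdot Ax$, so (\ref{syz}) reads
\[
\frac{\d}{\d t}\Big(\frac{M^2}{\dot s}\Big)=\frac12(\tr M)\,A .
\]
Since $P$ does not divide $\dot Q$, there is a linear functional $\ell$ on
matrices with $\ell(A)=0$ and $\ell(M_0^2)=1$. Applying it we see that
$\ell(M^2)/\dot s$ is constant, and equal to $1$. Therefore
\[
V=\int\frac{\d s}{\ell\big((M_0+sA)^2\big)} .
\]
The denominator is a non-zero polynomial in $s$ of degree at most two. So, up
to an affine change, $V$ is a M\"obius transform of $s$ or the logarithm of
one.
\eop

\section{Examples}
An open piece of an irreducible quadric determines the quadric. So a solution
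(\ref{sol}) can be tested on the matrices $M$ of any two of its level
quadrics. If the quadrics are smooth and written as $x\cdot Mx=1$, the
inverses of these matrices differ by a multiple of the identity. If they are
cones, the matrices commute. Both properties survive orthogonal changes of
coordinates.

\begin{enumerate}
\item Let $n\geq2$ and $A=\mbox{diag}(1,\dots,1,1-n)$. The harmonic polynomial
$V=x\cdot Ax$ satisfies (\ref{ansatz}) with $C=1$ and $M=A/t$. As
$M^{-1}=tA^{-1}$, it is not of the form (\ref{sol}). Here $\tr M=0$, and
\[
\frac{P}{\dot Q}=-\frac{Ax\cdot Ax}{x\cdot Ax}
\]
is the $x$-dependent constant of integration mentioned in the Introduction.

\item On $\R^{2m}=\C^m$ let $w=z_1^2+\dots+z_m^2$. The harmonic function
$V=\arg(w-1)$ is constant on the quadrics
\[
\mbox{Re}\,w-\cot V\;\mbox{Im}\,w=1 .
\]
Their matrices satisfy $M^{-1}=(\sin^2V)M$, which is trace-free, so they are
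not confocal. Thus the logarithmic case of Proposition \ref{pencil} also
occurs.

\item Genericity is needed for cones too. Let $n=3$ and $r^2=x\cdot x$. The
stereographic coordinate $V=x_1/(r+x_3)$ is harmonic, and is constant on the
circular cones
\[
(x_1-Vx_3)^2-V^2r^2=0 .
\]
Their matrices are invertible for $V\neq0$. They do not commute, because the
axis $(1,0,-V)$ moves.

\item Take $n=3$, $C=1$ and $B=kk^T$, where $k\neq0$ is a null vector. Then
$B^2=0$, equation (\ref{confocal}) is $H^2=Hr^2+(k\cdot x)^2$, and
Theorem \ref{main} gives the harmonic function
\[
V=\Big(r^2+\sqrt{r^4+4(k\cdot x)^2}\Big)^{-1/2}.
\]
It is generic, since $\dot Q$ and $\ddot Q$ span the same space as $r^2$ and
$(k\cdot x)^2$. The matrix $(H-B)^{-1}$ is not diagonalisable, so no
orthogonal transformation brings $V$ to the form (\ref{diag}).
\end{enumerate}

\end{document}
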